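# A Short Derivation of the Capacity Bounds for Free-Space Optical Intensity Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth, Moser, and Wigger bounded the capacity of the Gaussian channel with nonnegative inputs under average- and peak-power constraints, and found its behavior at high and low power. We prove their firm bounds, for all values of the free parameters, and their asymptotic results by a short self-contained argument. The main step is to clip a shifted copy of the output to the input interval and integrate by parts once. This gives one elementary upper bound that is tight at high power under every combination of constraints and is always within 0.81 nats of the lower bound.

When only the average power is constrained, the same bound is also tight at low power. It gives the exact constant, due to Li, with an explicit error term.

## I. Introduction

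We study the channel
$$Y=X+Z, \tag{1}$$
where the input $X$ is an optical intensity and $Z\sim\mathcal N(0,\sigma^2)$ is independent of $X$. An input is admissible if
$$0\le X\le A,\qquad \mathsf E[X]\le\mathcal E. \tag{2}$$
The capacity $C$ is the supremum of $I(X;Y)$, in nats, over admissible inputs. For finite $A$ we put $\alpha=\mathcal E/A\in(0,1]$. We also allow $A=\infty$, meaning that there is no peak constraint.

Throughout we take $\sigma=1$. For general $\sigma$, divide $A$, $\mathcal E$, and the parameters $\delta,\beta$ below by $\sigma$. We write $\phi$ for the standard Gaussian density, $\mathcal Q(\delta)=\Pr[Z>\delta]$, and
$$s(\delta)=\mathsf E[Z^2;\,Z>\delta]=\mathcal Q(\delta)+\delta\phi(\delta).$$

The results to be proved were announced in [1] and derived in full in [2]. The upper bounds there rest on duality [3]. For the channel law $W$ and any output density $R$,
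$$I(X;Y)+D(P_Y\|R)=\mathsf E\big[D(W(\cdot|X)\|R)\big]. \tag{3}$$
Taking $R\propto e^{-\psi}$ and dropping $D(P_Y\|R)\ge0$ gives
$$I(X;Y)\le \mathsf E[\psi(Y)]-\tfrac12+\log N(\psi),\qquad N(\psi)=\int\frac{e^{-\psi(y)}}{\sqrt{2\pi}}\,dy. \tag{4}$$

In [2], the expectation in (4) is expanded into Gaussian integrals, which are then estimated with several lemmas on the $\mathcal Q$-function. The high-power limits are extracted from the resulting expressions by letting a cutoff grow with the power. That proof also cites the uniqueness of the optimal input [4] and a weak-signal expansion of mutual information [5].

Other proofs are known for parts of the problem. Sphere packing treats the average-power constraint at high power [6]. For a peak constraint alone, McKellips [7] proved $C\le\log(1+A/\sqrt{2\pi e})$, and Thangaraj, Kramer, and Böcherer [8] rederived this by duality. For an average constraint alone, Li [9] closed the factor $2\sqrt2$ that [1] left open at low power. Both [8] and [9] again evaluate Gaussian integrals for each input letter and then estimate them.

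We also use (4), but we choose $\psi$ so that its expectation can be bounded without being computed. This yields Proposition 1, which contains McKellips' bound. The three high-power converses and Li's low-power converse follow from it by substitution, with no estimates of the $\mathcal Q$-function. We also prove the parametrized bounds of [1]. For these we keep the output densities of [1] and replace the tail integrals by pointwise comparisons. Neither [4] nor [5] is needed.

Several ingredients are borrowed. Applying Stein's integration by parts [10] to a convex projection is standard in statistics [11], [12, Sec. 3.2]. Densities with Gaussian tails and a flat or exponential piece appear in [1], [8], [9]. The maximum-entropy and on–off inputs are as in [1], [2]. We handle the former by Rioul's proof of the entropy power inequality [13], and the rare on–off pulses in the manner of [14]. To our knowledge, the bound (9) and its derivation are new.

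Section II states the results and Section III proves them.

## II. Results

A symmetry argument from [1] reduces the range of $\alpha$.

**Lemma 1.** *For finite $A$ and $\frac12\le\alpha\le1$, the capacity is the same as for $\alpha=\frac12$.*

We may therefore replace $\mathcal E$ by $\min\{\mathcal E,A/2\}$, and we do so from now on. Define
$$M(\nu)=\int_0^A e^{-\nu x}\,dx, \tag{5}$$
and let $\nu^*$ be the value for which the density $e^{-\nu x}/M(\nu)$ on $[0,A]$ has mean $\mathcal E$. Thus $\nu^*=1/\mathcal E$ if $A=\infty$, and $\nu^*=0$ if $\alpha=\frac12$. Otherwise $\nu^*=\mu^*/A$, where $\mu^*>0$ solves
$$\alpha=\frac1{\mu^*}-\frac{e^{-\mu^*}}{1-e^{-\mu^*}}. \tag{6}$$
There is exactly one solution, because the right side runs from $\frac12$ to $0$ and its derivative is minus a variance. In all cases $0\le\nu^*\mathcal E\le1$. Put
$$\rho=\frac{e^{\nu^*\mathcal E}M(\nu^*)}{\sqrt{2\pi e}}. \tag{7}$$

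**Proposition 1.** *For $0<A\le\infty$ and every $\nu\ge0$ with $M(\nu)<\infty$,*
$$C\ge\tfrac12\log(1+\rho^2), \tag{8}$$
$$C\le\nu\mathcal E+\log\left(1+\frac{e^{-2\nu^2}M(\nu)}{\sqrt{2\pi e}}\right). \tag{9}$$
*For $\nu=\nu^*/2$ these bounds differ by at most $\frac12\log5<0.81$.*

The following six theorems are those of [1], in the same order. The statements (21) and (24) are stronger than their counterparts there.

### A. Bounds with Both Constraints Active ($0<\alpha<\frac12$)

**Theorem 1.** *Let $0<\alpha<\frac12$. For all $\mu,\delta>0$,*
$$C\ge\frac12\log\left(1+A^2\,\frac{e^{2\alpha\mu^*}}{2\pi e}\Big(\frac{1-e^{-\mu^*}}{\mu^*}\Big)^2\right), \tag{10}$$
$$C\le\tfrac12\log\big(1+\alpha(1-\alpha)A^2\big), \tag{11}$$
$$\begin{aligned}C\le{}&\big(1-\mathcal Q(\delta+\alpha A)-\mathcal Q(\delta+(1-\alpha)A)\big)\log\frac{A\big(e^{\mu\delta/A}-e^{-\mu(1+\delta/A)}\big)}{\sqrt{2\pi}\,\mu\,(1-2\mathcal Q(\delta))}\\&-\frac12+s(\delta)+\frac\mu A\big(\phi(\delta)-\phi(A+\delta)\big)+\mu\alpha\big(1-2\mathcal Q(\delta+A/2)\big).\end{aligned} \tag{12}$$

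**Theorem 2.** *For fixed $0<\alpha<\frac12$,*
$$\lim_{A\to\infty}(C-\log A)=-\tfrac12\log2\pi e-(1-\alpha)\mu^*-\log(1-\alpha\mu^*), \tag{13}$$
$$\lim_{A\to0}C/A^2=\alpha(1-\alpha)/2. \tag{14}$$

### B. Bounds with Only the Peak Constraint Active ($\frac12\le\alpha\le1$)

**Theorem 3.** *Let $\frac12\le\alpha\le1$. For all $\delta>0$,*
$$C\ge\frac12\log\Big(1+\frac{A^2}{2\pi e}\Big), \tag{15}$$
$$C\le\tfrac12\log(1+A^2/4), \tag{16}$$
$$C\le\big(1-2\mathcal Q(\delta+A/2)\big)\log\frac{A+2\delta}{\sqrt{2\pi}\,(1-2\mathcal Q(\delta))}-\frac12+s(\delta). \tag{17}$$

**Theorem 4.** *For $\frac12\le\alpha\le1$,*
$$\lim_{A\to\infty}(C-\log A)=-\tfrac12\log2\pi e, \tag{18}$$
$$\lim_{A\to0}C/A^2=1/8. \tag{19}$$

### C. Bounds without a Peak Constraint

**Theorem 5.** *Let $A=\infty$ and $\beta>0$. Then*
$$C\ge\frac12\log\Big(1+\frac{e\,\mathcal E^2}{2\pi}\Big). \tag{20}$$
*For $\delta\le0$,*
$$C\le\log\big(\beta\phi(\delta)+\mathcal Q(\delta)\big)-\frac{\delta\mathcal E}2+\frac{\mathcal E+\phi(0)}\beta, \tag{21}$$
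*and for $\delta\ge0$,*
$$C\le\log\big(\beta\phi(\delta)+\mathcal Q(\delta)\big)+\frac{s(\delta)-1}2+\frac{\delta^2}2\big(1-\mathcal Q(\delta+\mathcal E)\big)+\frac{\delta+\mathcal E+\phi(\delta)}\beta. \tag{22}$$

The version of (21) in [1] requires $\delta\le-e^{-1/2}$. It also has the additional nonnegative terms $\frac12\delta^2(1-\mathcal Q(\delta))$ and $-\frac12\delta\mathcal E\mathcal Q(\delta)$ on the right.

**Theorem 6.** *Let $A=\infty$. Then*
$$\lim_{\mathcal E\to\infty}(C-\log\mathcal E)=\frac12\log\frac e{2\pi}, \tag{23}$$
*and for $\mathcal E\le e^{-2}$,*
$$\left|\,C-\mathcal E\sqrt{\tfrac12\log(1/\mathcal E)}\,\right|\le\mathcal E. \tag{24}$$

In particular $C/\big(\mathcal E\sqrt{\log(1/\mathcal E)}\big)\to1/\sqrt2$ as $\mathcal E\to0$, which is the Gaussian result of [9]. In [1] the limit points of this ratio were confined to $[1/\sqrt2,\,2]$.

## III. Derivation

We first prove Lemma 1. The inputs $X$ and $A-X$ give the same mutual information, since $Z$ is symmetric. The equal mixture of their laws has mean $A/2$, and by concavity it gives at least as much.

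### A. Lower Bounds

Let $X$ have density $e^{-\nu^*x}/M(\nu^*)$ on $[0,A]$, so that $h(X)-h(Z)=\log\rho$. Then (8) is an instance of the entropy power inequality. For completeness, here is the argument of [13] in this case.

Write $X=T(G)$, where $G$ is standard Gaussian and independent of $Z$, and $T$ is smooth and increasing. A change of variables gives $\mathsf E[\log T'(G)]=h(X)-h(G)=\log\rho$. With $\theta=\arctan(1/\rho)$, write
$$G=U\cos\theta-V\sin\theta,\qquad Z=U\sin\theta+V\cos\theta,$$
where $U,V$ are independent standard Gaussians. Given $V$, the output is an increasing function of $U$. Hence
$$I(X;Y)\ge h(Y|V)-h(U)=\mathsf E\big[\log(T'(G)\cos\theta+\sin\theta)\big]\ge\log(\rho\cos\theta+\sin\theta).$$
The last step is Jensen's inequality for the convex function $u\mapsto\log(e^u\cos\theta+\sin\theta)$. The right side equals $\frac12\log(1+\rho^2)$, which proves (8). Inserting (7) gives (10), (15), and (20).

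### B. Upper Bounds

Let $X$ be any admissible input.

*Proof of (11) and (16).* Since $X^2\le AX$ and $\mathsf E[X]\le\mathcal E\le A/2$, we have $\operatorname{Var}X\le\mathcal E(A-\mathcal E)$. Gaussians maximize entropy for a given variance, so $I(X;Y)\le\frac12\log(1+\operatorname{Var}X)$. ∎

*Proof of (9).* For $t\ge0$, let $\hat x(y)$ be the point of $[0,A]$ nearest to $y-t$, and let
$$r(y)=y-\hat x(y)=\begin{cases}y,&y<t,\\ t,&t\le y\le A+t,\\ y-A,&y>A+t.\end{cases}$$
Let $\chi$ be the indicator of the middle interval. Then $r$ is Lipschitz and $r'=1-\chi$ almost everywhere. Below, $\hat x$, $r$, and $\chi$ are evaluated at $Y$.

If $r<t$, then $\hat x=0\le X$. If $r>t$, then $\hat x=A\ge X$. So $(r-t)(X-\hat x)\le0$ always. Since $X-\hat x=r-Z$, this reads
$$r^2+t\hat x\le Zr+tX.$$
All terms are integrable, because $|r|\le t+|Z|$. Integration by parts in $Z$ gives $\mathsf E[Zr]=\mathsf E[r']=1-\mathsf E[\chi]$. Therefore
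$$\boxed{\ \mathsf E\big[r^2+t\hat x+\chi\big]\le1+t\mathcal E.\ } \tag{25}$$

Take $t=2\nu$ and $\psi=\frac12(r^2+t\hat x+\chi)$ in (4). By (25), $\mathsf E[\psi(Y)]-\frac12\le\nu\mathcal E$. The left, right, and middle intervals contribute, in that order,
$$N(\psi)=\big(1-\mathcal Q(t)\big)+e^{-\nu A}\mathcal Q(t)+\frac{e^{-2\nu^2}M(\nu)}{\sqrt{2\pi e}},$$
where the second term is absent if $A=\infty$. The first two terms sum to at most $1$. ∎

*Proof of (21).* Keep this notation, with $A=\infty$ and $t=-\delta$, and take $\psi=r^2/2+\hat x/\beta$. Then $N(\psi)=\mathcal Q(\delta)+\beta\phi(\delta)$. By (25), $\mathsf E[r^2]\le1-\delta\mathcal E$. Also $\hat x\le X+\max\{Z,0\}$, so $\mathsf E[\hat x]\le\mathcal E+\phi(0)$. Now apply (4). ∎

*Proof of (12), (17), and (22).* Let $\delta,\nu,L\ge0$, let $J=[-\delta,A+\delta]$, and let $d(y)$ be the distance from $y$ to $[0,A]$. Take
$$\psi(y)=\begin{cases}L+\nu y,&y\in J,\\ d(y)^2/2,&y\notin J.\end{cases}$$
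If $Y\notin J$, then $\delta<d(Y)\le|Y-X|=|Z|$. This event therefore contributes at most $\frac12\mathsf E[Z^2;|Z|>\delta]=s(\delta)$ to $\mathsf E[\psi(Y)]$.

For the event $Y\in J$, put
$$w(x)=\Pr[x+Z\in J]=1-\mathcal Q(\delta+x)-\mathcal Q(\delta+A-x).$$
As $\mathcal Q$ is convex on $[0,\infty)$, the function $w$ is concave on $[0,A]$. It is symmetric about $A/2$, so it increases up to its maximum there. Hence $\Pr[Y\in J]\le w(\mathcal E)$ by Jensen's inequality, and
$$\mathsf E[Y;\,Y\in J]=\mathsf E\big[Xw(X)+\phi(\delta+X)-\phi(\delta+A-X)\big]\le\mathcal Ew(A/2)+\phi(\delta)-\phi(\delta+A).$$
Altogether,
$$\mathsf E[\psi(Y)]\le s(\delta)+Lw(\mathcal E)+\nu\big(\mathcal Ew(A/2)+\phi(\delta)-\phi(\delta+A)\big). \tag{26}$$

For finite $A$ and $\delta>0$, choose
$$L=\log\frac{\int_Je^{-\nu y}\,dy}{\int_{-\delta}^{\delta}e^{-y^2/2}\,dy},$$
which makes $N(\psi)=1$. We have $L\ge0$, since the numerator is at least $\int_{-\delta}^\delta\cosh(\nu y)\,dy\ge2\delta$ and the denominator is at most $2\delta$. Now (4) and (26) give (12) for $\nu=\mu/A$. They give (17) for $\nu=0$ and $\mathcal E=A/2$.

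For $A=\infty$, the event $Y\notin J$ forces $Z<-\delta$, and $w(x)=1-\mathcal Q(\delta+x)$ is concave, increasing, and at most $1$. So (26) becomes
$$\mathsf E[\psi(Y)]\le s(\delta)/2+Lw(\mathcal E)+\nu(\mathcal E+\phi(\delta)).$$
Choose $\nu=1/\beta$ and $L=\delta^2/2+\delta/\beta$. Then $N(\psi)=\mathcal Q(\delta)+\beta\phi(\delta)$ and $Lw(\mathcal E)\le\delta^2w(\mathcal E)/2+\delta/\beta$, which gives (22). ∎

### C. High Power and the Uniform Gap

Let $\kappa=\nu^*\mathcal E\in[0,1]$. By (8), and by (9) with $\nu=\nu^*$,
$$\log\rho\le C\le\log(e^\kappa+\rho)\le\log(e+\rho).$$
Thus $C-\log\rho\to0$ as $\rho\to\infty$, uniformly over the constraints. In the three cases, $\rho\sqrt{2\pi e}$ equals
$$Ae^{\alpha\mu^*}\frac{1-e^{-\mu^*}}{\mu^*}=\frac{Ae^{-(1-\alpha)\mu^*}}{1-\alpha\mu^*},\qquad A,\qquad e\,\mathcal E,$$
respectively, where the identity is a rearrangement of (6). This proves (13), (18), and (23).

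For the gap, substituting $x=2u$ in (5) shows $M(\nu^*/2)\le2M(\nu^*)$. So for $\nu=\nu^*/2$ the right side of (9) is at most
$$\log\big(e^{\kappa/2}+2e^{-\kappa/2}\rho\big)\le\tfrac12\log(e^\kappa+4e^{-\kappa})+\tfrac12\log(1+\rho^2),$$
by the Cauchy–Schwarz inequality. The convex function $e^\kappa+4e^{-\kappa}$ is at most $5$ at both ends of $[0,1]$. This completes the proof of Proposition 1.

### D. Low Power

*Proof of (14) and (19).* Let $A\le1$, $\alpha\le\frac12$, and $v=\alpha(1-\alpha)A^2$. By (11) and (16), $C\le v/2$.

Conversely, let $X=A$ with probability $\alpha$ and $X=0$ otherwise. For $R(y)=\phi(y-\mathcal E)$, identity (3) reads $I(X;Y)=v/2-D(P_Y\|R)$. Let $X'$ be an independent copy of $X$, and put $S=(X-\mathcal E)(X'-\mathcal E)$. Then $|S|\le1$ and $\mathsf E[S]=0$. Using $\log u\le u-1$ and $\int\phi(y-a)\phi(y-b)/\phi(y)\,dy=e^{ab}$, we get
$$D(P_Y\|R)\le\int\frac{p_Y^2}{R}-1=\mathsf E[e^S-1]\le\mathsf E[S+S^2]=v^2.$$
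Hence $v/2-v^2\le C\le v/2$, and both limits follow. ∎

*Proof of (24).* Define $a\ge2$ by $e^{-a^2/2}=\mathcal E$. We must show $|C-a\mathcal E/2|\le\mathcal E$. Taking $\nu=a/2$ in (9) gives
$$C\le\frac{a\mathcal E}2+\frac{2\mathcal E}{a\sqrt{2\pi e}}\le\frac{a\mathcal E}2+\mathcal E.$$

Conversely, let $X=a$ with probability $\varepsilon=\mathcal E/a$ and $X=0$ otherwise. Then
$$\frac{p_Y(a+z)}{\phi(z)}=\varepsilon+(1-\varepsilon)e^{-a^2/2-az}\le2\mathcal E\,e^{a\max\{-z,0\}}.$$
Keeping only the term $X=a$ in $I(X;Y)=\mathsf E[D(W(\cdot|X)\|P_Y)]$, we obtain
$$C\ge-\varepsilon\,\mathsf E\left[\log\frac{p_Y(a+Z)}{\phi(Z)}\right]\ge\frac{\mathcal E}a\Big(\frac{a^2}2-\log2-a\phi(0)\Big)\ge\frac{a\mathcal E}2-\mathcal E,$$
because $\frac12\log2+\phi(0)<1$. ∎
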